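\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\obdim}{obdim}

\begin{document}

\title[Configuration spaces and nonpositive curvature]{Configuration spaces of higher genus surfaces are not nonpositively curved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to the existence of proper isometric actions on Hadamard manifolds of a given dimension. We then apply it to prove that no finite cover of the configuration space of $n\ge 2$ points on a closed surface of genus at least two carries a complete Riemannian metric of nonpositive sectional curvature. Neither finite volume nor a lower curvature bound is assumed. For $n=2$ this answers, for the diagonal in the square of a hyperbolic surface, the question of whether the complement of a totally geodesic submanifold of codimension two is nonpositively curved.
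\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed locally symmetric manifold of nonpositive curvature and $W\subset M$ a totally geodesic submanifold of codimension two. Two kinds of aspherical manifolds are attached to such a pair: the coverings of $M$ branched along $W$, and the complement $M\setminus W$. In rank one, both are classical sources of negatively curved manifolds. For branched coverings see \cite{GT87}. The complement has a complete metric of finite volume and negative curvature by \cite{Fuj88,AS92} if $M$ is real hyperbolic, and by \cite{Bel12} if $M$ is complex hyperbolic and $W$ is a complex hypersurface.

In higher rank, the basic example is the diagonal
$$
\Delta\subset\Sigma\times\Sigma,
$$
where $\Sigma$ is a closed orientable surface of genus at least two. Its branched coverings are the subject of the first exercise in Gromov's lectures \cite{BGS85}, which was solved thirty years later.

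\begin{theorem}[Stadler \cite{Sta15}]\label{stadler}
A closed $4$-manifold which is a finite covering of $\Sigma\times\Sigma$, nontrivially branched along $\Delta$, has no smooth Riemannian metric of nonpositive sectional curvature.
\end{theorem}

The corresponding problem for complements is the following.

\begin{question}\label{question}
Does $M\setminus W$ carry a complete Riemannian metric of finite volume and nonpositive sectional curvature?
\end{question}

Cho, Lafont, Miller and Minemyer \cite{CLMM26} single this out as a key problem, and construct almost nonpositively curved metrics on certain complements in hyperbolic products. As far as we know, the question was open for $\Sigma\times\Sigma\setminus\Delta$. The proof of Theorem \ref{stadler} compares two cocompact actions of the same group. On an open manifold no such comparison is available: the fundamental group does not determine the large scale geometry, and deck transformations may be parabolic.

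We shall answer Question \ref{question} for the diagonal in the negative, even for metrics of infinite volume, and in fact treat configuration spaces of any number of points.

Let $H$ be a Hadamard manifold, that is a complete simply connected manifold with a $C^\infty$ metric of nonpositive sectional curvature. For an isometry $g$ of $H$, the function
$$
q_g(x)=d(x,gx)^2
$$
is smooth and convex. We write $\Min(g)$ for the set where it attains its infimum. Recall that $g$ is \emph{hyperbolic} if this infimum is attained and positive. We write $\obdim$ for the obstructor dimension of Bestvina, Kapovich and Kleiner \cite{BKK02}. It is a lower bound for the dimension of a contractible manifold on which a finitely generated group acts properly; what we need about it is listed in Section \ref{criterionsection}.

\begin{definition}
A hyperbolic isometry $g$ is \emph{curved} if $\Hess q_g$ is nonzero at some point of $\Min(g)$.

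Let a group $G$ act properly by isometries on $H$. A \emph{block} is a subgroup $F\times Q\subset G$, where $F$ and $Q$ are finitely generated, $F$ is free and nonabelian, and $\obdim Q\ge\dim H-2$.
\end{definition}

Our obstruction says that blocks force certain centralizers to be small.

\begin{theorem}\label{criterion}
Let $G$ act properly by isometries on a Hadamard manifold of dimension $m$, and let $F\times Q\subset G$ be a block. If $g\in F$ and $g'\in Q$ are curved, then every finitely generated subgroup of $G$ which centralizes $gg'$ has obstructor dimension at most $m-2$.
\end{theorem}

For a connected surface $S$, let $\Conf_n(S)$ be the space of ordered $n$-tuples of distinct points of $S$, and $P_n(S)$ its fundamental group, the pure braid group of $S$. Let $\Sigma_{g,p}$ be the compact orientable surface of genus $g$ with $p$ boundary circles. A subsurface is \emph{incompressible} if it is connected and $\pi_1$-injective. Here is our main result.

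\begin{theorem}\label{main}
Let $S$ be a connected surface which contains an incompressible copy of $\Sigma_{1,2}$ or of $\Sigma_{0,6}$, let $n\ge 2$, and let $\Gamma\subset P_n(S)$ be a subgroup of finite index. Then $\Gamma$ has no proper isometric action on a Hadamard manifold of dimension $2n$.

More generally, if $\Lambda$ is any finitely generated group, then $\Gamma\times\Lambda$ has no proper isometric action on a Hadamard manifold of dimension $2n+\obdim\Lambda$.
\end{theorem}

The hypothesis holds for all orientable surfaces of finite type, except for the sphere with at most five punctures and the torus with at most one. Since $P_n(S)$ acts freely and properly on the universal cover of $\Conf_n(S)$, a contractible $2n$-manifold, the obstruction really comes from curvature.

\begin{corollary}\label{conf}
Let $\Sigma$ be a closed orientable surface of genus at least two, $n\ge2$, and $M'$ a closed nonpositively curved manifold, possibly a point. Then no finite cover of $\Conf_n(\Sigma)\times M'$ carries a complete Riemannian metric of nonpositive sectional curvature. The same holds for every manifold of the same dimension which is homotopy equivalent to such a cover.
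\end{corollary}

In particular, Question \ref{question} has a negative answer for all the pairs $(\Sigma\times\Sigma\times M',\Delta\times M')$ with $M'$ locally symmetric. Taking instead a punctured plane for $S$, we obtain aspherical hyperplane complements which are not nonpositively curved.

\begin{corollary}\label{arrangement}
For $n\ge 2$, no finite cover of
$$
\bigl\{z\in\mathbb C^n\mid z_i\ne z_j\text{ for }i\ne j,\quad z_i\notin\{1,2,3,4,5\}\text{ for all }i\bigr\}
$$
carries a complete Riemannian metric of nonpositive sectional curvature.
\end{corollary}

Let us describe the argument for $n=2$. Two points moving in disjoint subsurfaces give a block, and for dimension reasons a block preserves a convex subset which is a product of two surfaces. The use of such product subsets is the starting point of \cite{Sta15} too, but we draw the contradiction from them in a different way. Let the two points run along parallel copies of a simple closed curve $c$. The resulting braid is central in the braid group of an annulus, which is too large a centralizer for Theorem \ref{criterion}. It follows, roughly speaking, that for every $c$ the curvature of one of the two surfaces vanishes along the geodesic representing $c$. After twisting $c$ many times about another curve we find, in the limit, a geodesic of zero curvature spiralling onto a closed geodesic. This cannot happen for a smooth metric (Section \ref{flat}).

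\section{Proof of Theorem \ref{criterion}}\label{criterionsection}

We first list the properties of the obstructor dimension that we shall use. They are all taken from \cite{BKK02}. The groups are finitely generated.
\begin{itemize}
\item[(O1)] If $G$ acts properly on a contractible manifold of dimension $k$, then $\obdim G\le k$.
\item[(O2)] The obstructor dimension does not change on passing to a subgroup of finite index.
\item[(O3)] One has $\obdim(G\times G')\ge\obdim G+\obdim G'$. The same inequality holds for a semidirect product $G\rtimes G'$ if $G$ is free.
\item[(O4)] A nonabelian free group has obstructor dimension $2$. The fundamental group of a closed nonpositively curved $k$-manifold has obstructor dimension $k$. In particular $\obdim\mathbb Z=1$.
\end{itemize}

For the geometry of nonpositive curvature we refer to \cite{BGS85,BH99}. A nonempty closed convex subset of $H$ is the closure of its relative interior, which is a convex, hence contractible, totally geodesic submanifold \cite[Theorem 1.6]{CG72}. The nearest point projection onto a closed convex set is $1$-Lipschitz. Thus, if the set is $g$-invariant, $q_g$ has the same infimum on it as on $H$, and attains it on the one if and only if it does on the other.

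In this section $H$ has dimension $m$. We begin by showing that the point in the definition of a curved isometry is immaterial.

\begin{lemma}\label{transfer}
If $g$ is curved, then $\Hess q_g$ is nonzero at every point of $\Min(g)$.
\end{lemma}

\begin{proof}
Put $f=q_g-\min q_g$ and suppose that $\Hess f$ vanishes at $p\in\Min(g)$, so that $f(x)=o(d(x,p)^2)$. Let $p'\ne p$ be in the relative interior of $\Min(g)$. Extend the segment $[p,p']$ beyond $p'$ to a point $p''\in\Min(g)$. For a suitable $t\in(0,1)$, the diffeomorphism
$$
\psi(x)=\exp_{p''}\bigl(t\exp_{p''}^{-1}x\bigr)
$$
sends $p$ to $p'$. By convexity $0\le f\circ\psi\le tf$, and so $\Hess f$ vanishes at $p'$. By continuity it vanishes on all of $\Min(g)$, and $g$ is not curved.
\end{proof}

Our next aim is to attach a convex product subset to a block. The splitting theorems of \cite{Sch85,Mon06} do so when there is no fixed point at infinity. We have no such information, and use the dimension instead. For similar uses of invariant horospheres see \cite{Bel14}.

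\begin{lemma}\label{level}
Let a finitely generated group $G$ act properly by isometries on $H$ and preserve a convex function $u\colon H\to\mathbb R$ which is unbounded below. Then $\obdim G\le m-1$.
\end{lemma}

\begin{proof}
Let $L=u^{-1}(0)$. If $u(p)<0$, then a ray from $p$ meets $L$ at most once, and $u$ changes sign where it does. Hence the directions of the rays which meet $L$ form an open subset of the unit sphere at $p$, and this subset is homeomorphic to $L$.

Given a closed ball $B$, choose $p$ with $u(p)<\min(0,\min_Bu)$. By convexity, $u$ tends to $+\infty$ along every ray from $p$ through a point of $B$. So $L$ is nonempty, and radial projection from $p$ is a continuous map $B\to L$ which is the identity on $B\cap L$. Thus every compact subset of $L$ is null-homotopic in $L$. Therefore $L$ is a $G$-invariant contractible $(m-1)$-manifold, and (O1) applies.
\end{proof}

\begin{lemma}\label{minimal}
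If $F\times Q$ is a block, then there is a minimal nonempty closed convex $Q$-invariant subset of $H$.
\end{lemma}

\begin{proof}
Let $Z_0$ be a nonempty sublevel set of $\sum_aq_a$, where $a$ runs over a basis of $F$. It is closed, convex and $Q$-invariant, and each element of $F$ has bounded displacement on it. Suppose that the lemma is false and fix $o\in H$. By Zorn's lemma and the compactness of balls, there are nonempty closed convex $Q$-invariant sets $Z_j\subset Z_0$ with $d(o,Z_j)\to\infty$. Let $p_j$ be the projection of $o$ to $Z_j$. After extracting a subsequence, $p_j$ tends to a point $\xi$ at infinity, and
$$
d(\cdot,Z_j)-d(o,Z_j)\longrightarrow v,\qquad d(\cdot,p_j)-d(o,p_j)\longrightarrow b.
$$
Here $v$ is convex and $Q$-invariant, $b$ is a Busemann function at $\xi$, and $v\le b$.

Since $p_j\in Z_0$, the group $F$ fixes $\xi$. Thus its elements change $b$ by additive constants, and $[F,F]$ preserves $b$. Let $u$ be the supremum of all $Q$-invariant convex functions which are $\le b$. Then $v\le u\le b$, so that $u$ is a finite convex function, unbounded below. It is invariant under $Q$, and also under $[F,F]$, which commutes with $Q$ and preserves $b$. If $F'\subset[F,F]$ is free of rank two, Lemma \ref{level} gives $\obdim(F'\times Q)\le m-1$. This contradicts (O3) and (O4).
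\end{proof}

Recall that a \emph{Clifford translation} is an isometry with constant displacement. The Clifford translations of a complete CAT(0) space $Z$ form an abelian group, and each nontrivial one is a translation along the second factor of a splitting $Z=Z'\times\mathbb R$ \cite[II.6.15]{BH99}.

\begin{proposition}\label{block}
A block $F\times Q$ preserves a closed convex subset $Y\times Z\subset H$, a metric product with $\dim Y=2$ and $\dim Z=m-2$, and acts on it factor by factor. The group $Q$ acts trivially on $Y$. The group $F$ acts properly on $Y$, and by Clifford translations on $Z$.
\end{proposition}

\begin{proof}
We take the union of the minimal sets of Lemma \ref{minimal}. That it splits is standard \cite{Mon06,CM09}, and we recall why. Let $Z,Z_1$ be minimal. A $Q$-invariant continuous convex function on a minimal set is constant, and this applies to the distance from each of the two sets to the other. By the sandwich lemma \cite[II.2.12]{BH99}, their convex hull is the product of $Z$ with an interval. Its slices are minimal, and the projection $Z\to Z_1$ is a $Q$-equivariant isometry. For the same reason, an isometry of $Z$ which commutes with $Q$ is a Clifford translation. A composition of projections $Z\to Z_1\to Z_2\to Z$ is such an isometry. If it were nontrivial it would translate a line along itself, whereas the composition of the projections around three parallel lines is the identity \cite[II.2.15]{BH99}. So the union is a convex product $Y\times Z$, whose slices $\{y\}\times Z$ are the minimal sets. It is closed, because a limit of $Q$-equivariant isometric embeddings of $Z$ is again one.

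The group $F$ permutes the slices and commutes with the projections between them. Hence it acts on each factor, and on $Z$ it commutes with $Q$, so it acts by Clifford translations. In particular $[F,F]$ preserves each $Y\times\{z\}$ and acts properly on $Y$. By (O1) and (O4) we have $\dim Y\ge2$ and $\dim Z\ge m-2$, and both must be equalities.

Finally, suppose that $F$ does not act properly on $Y$. By the Arzel\`a--Ascoli theorem there are $h_j\in F\setminus\{1\}$ converging to the identity on $Y$. For each $a\in F$, the commutators $[h_j,a]$ converge to the identity on $Y$ too. Since $[F,F]$ is torsion free and acts properly, they are trivial for large $j$. Applying this to a basis, we find that $h_j$ is central in $F$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $Y\times Z$ be as in Proposition \ref{block}. Write $\bar g$ and $\tau$ for the actions of $g$ on $Y$ and on $Z$. On $Y\times Z$, the function $q_g$ depends only on the first variable, and $q_{g'}$ only on the second. Moreover,
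\begin{equation}\label{additive}
q_{gg'}=q_g+q_{g'}+\text{constant}\qquad\text{on }Y\times Z.
\end{equation}
This is clear if $\tau$ is trivial. Otherwise $Z=Z'\times\mathbb R$, and $\tau$ translates the line by some $t$. As $g'$ commutes with $\tau$, it respects this splitting and translates the line by some $t'$ \cite[II.6.8]{BH99}. Then (\ref{additive}) holds with the constant $2tt'$.

Since $g$ and $g'$ are hyperbolic, we can choose the two coordinates of a point $p\in Y\times Z$ so as to minimize both $q_g$ and $q_{g'}$. Then $p$ belongs to $\Min(g)$, to $\Min(g')$ and, by (\ref{additive}), to $\Min(gg')$.

Regard Hessians as symmetric endomorphisms of $TH$. On the interior of $Y\times Z$, which is open in $H$ and is a Riemannian product, we have
$$
\Hess q_{gg'}=\Hess q_g+\Hess q_{g'},\qquad \Hess q_g\circ\Hess q_{g'}=0.
$$
By continuity, these identities hold at $p$. There both summands are nonzero by Lemma \ref{transfer}, and their images are orthogonal. So $\Hess q_{gg'}$ has rank at least two at $p$. Its kernel contains $\exp_p^{-1}\Min(gg')$, and therefore
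$$
\dim\Min(gg')\le m-2.
$$
The centralizer of $gg'$ acts properly on the relative interior of $\Min(gg')$, and we conclude by (O1).
\end{proof}

\section{Flat axes on convex surfaces}\label{flat}

In this section we produce curved elements in the free factor of a block.

By a \emph{convex surface} we mean a closed convex subset $Y$ of dimension two in a Hadamard manifold $H$. By parallel transport from an interior point, the tangent planes of the relative interior $Y^\circ$ extend to a continuous field of planes $E$ on $Y$. Each segment of $Y$ is a limit of segments of $Y^\circ$, so $E$ is parallel along it and contains its velocity. Let $K(y)\le0$ be the sectional curvature of $E_y$. This continuous function is the Gauss curvature on $Y^\circ$, and so it is invariant under all isometries of $Y$.

A \emph{line} is a complete unit speed geodesic. We say that a line of $Y$ is \emph{flat} if $K$ vanishes along it.

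\begin{lemma}\label{nonflat}
In the situation of Proposition \ref{block}, suppose that $g\in F$ acts on $Y$ as a hyperbolic isometry $\bar g$ with an axis which is not flat. Then $g$ is curved.
\end{lemma}

\begin{proof}
Identify $Y$ with some $Y\times\{z\}$. On $Y\times Z$, the function $q_g$ differs from $d(y,\bar gy)^2$ by a nonnegative constant. So $g$ is hyperbolic and the axis lies in $\Min(g)$. Let $y(s)$, $0\le s\le\varepsilon$, be a unit speed geodesic of $Y$ leaving the axis perpendicularly. Let $c\colon[0,1]\to Y$ be the segment from $y(0)$ to $\bar gy(0)$, and $J$ the Jacobi field of the variation $[y(s),\bar gy(s)]$. The second variation of energy gives
$$
\tfrac12\Hess q_g\bigl(y'(0),y'(0)\bigr)=\int_0^1\bigl(|J'|^2-\langle R(J,\dot c)\dot c,J\rangle\bigr)\,dt.
$$
If this were zero, $J$ would be the parallel unit normal to $c$ in $E$, and $K$ would vanish along $c$, hence along the whole axis.
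\end{proof}

The next lemma says that a flat line cannot spiral onto an axis. Its differential inequality is adapted from the argument for closed surfaces in \cite{Wu15}, which goes back to F.~Rodriguez Hertz.

\begin{lemma}\label{spiral}
Let $\sigma$ be an axis of a hyperbolic isometry $\beta$ of a convex surface $Y$. If $\gamma$ is a flat line with $\gamma(+\infty)=\sigma(+\infty)$, then $\gamma(-\infty)=\sigma(-\infty)$.
\end{lemma}

\begin{proof}
Suppose not. The fibers of the projection $\pi\colon Y\to\sigma$ are geodesics perpendicular to $\sigma$ and tangent to $E$, so $\sigma$ has at most two sides in $Y$. Replacing $\beta$ by $\beta^{\pm2}$, we may assume that it preserves the sides and that $\beta\sigma(t)=\sigma(t+\ell)$ with $\ell>0$. Let $D$ be a bound for $d(\gamma(t),\sigma(t))$ on $t\ge0$. Put
$$
\gamma_1(t)=\beta^{-1}\gamma(t+\ell),\qquad h(t)=d(\gamma(t),\sigma),\qquad r(t)=d(\gamma_1(t),\gamma).
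$$
The functions $h$ and $r$ are convex and bounded for $t\ge0$, hence nonincreasing. Neither has a zero. Indeed, two lines of $H$ which share a ray coincide. So a zero of $h$ would give $\gamma=\sigma$ as sets, and a zero of $r$ would make $\gamma$ invariant under $\beta$, hence parallel to $\sigma$. In particular, $\gamma$ stays on one side of $\sigma$, and $r$ is smooth.

For large $j$, let $t_j$ be the first nonnegative time with $\pi\gamma(t_j)=\sigma(j\ell)$. This sequence is increasing and $|t_j-j\ell|\le D$. The points $\gamma(t_j)$ and $\gamma_1(t_{j+1}-\ell)=\beta^{-1}\gamma(t_{j+1})$ lie in the same fiber of $\pi$, on the same side of $\sigma$. Therefore $r(t_{j+1}-\ell)\le h(t_j)-h(t_{j+1})$, and
\begin{equation}\label{summable}
\sum_jr(t_{j+1}-\ell)<\infty.
\end{equation}
It follows that $r(t)\to0$ and, by convexity, $r'(t)\to0$.

We now bound $r$ from below. There is a constant $C$ such that
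\begin{equation}\label{quadratic}
|K(y')|\le C\,d(y,y')^2
\end{equation}
whenever $K(y)=0$, $d(y,\sigma)\le D+1$ and $d(y,y')\le1$. To see this, apply a power of $\beta$ to bring $y$ into a fixed compact set. Transport $E_y$ along the complete geodesic of $H$ through $y$ and $y'$. Its sectional curvature is a smooth nonpositive function of arc length which vanishes at $y$, so its derivative vanishes there too. Its second derivative is bounded in terms of $\nabla^2R$ on a fixed compact set. This proves (\ref{quadratic}).

Take $t\ge0$ with $r=r(t)\le1$, and let $c\colon[0,r]\to Y$ be the perpendicular from $\gamma$ to $\gamma_1(t)$. Let $\nu$ be a parallel unit normal to $c$ in $E$. Then $\nu(0)$ is tangent to $\gamma$, and $\gamma_1'(t)=\lambda c'(r)+\mu\nu(r)$ with $\lambda^2+\mu^2=1$. Vary $c$ by exponentiating the field
$$
\mu\,\nu(s)+\lambda\,\frac sr\,c'(s).
$$
The endpoints move along $\gamma$ and $\gamma_1$, so the length at parameter $\varepsilon$ is at least $r(t+\varepsilon)$, with equality at $\varepsilon=0$. The second variation of length and (\ref{quadratic}) give
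$$
r''(t)\le\mu^2\int_0^r|K(c(s))|\,ds\le C\,r(t)^3.
$$
Multiplying by $-r'\ge0$ and integrating from $t$ to $\infty$, we get $(r')^2\le Cr^4/2$. So $(1/r)'$ is bounded, and $r(t)\ge C'/t$ for large $t$, with $C'>0$. This contradicts (\ref{summable}).
\end{proof}

We say that a line is of \emph{rank one} if it does not bound a flat half-plane in $Y$, and that a hyperbolic isometry is of rank one if its axes are. Such a line may well be flat.

\begin{lemma}\label{generic}
Let a finitely generated free group $F_0$ act properly by isometries on a convex surface $Y$. There are finitely many maximal cyclic subgroups of $F_0$ such that every nontrivial element which is not conjugate into one of them is hyperbolic of rank one.
\end{lemma}

\begin{proof}
The surface $Y^\circ/F_0$ has finitely generated fundamental group, so it is the union of a compact subsurface and of finitely many disjoint open annuli. We take the maximal cyclic subgroups which contain the classes of these annuli. Let $A\subset Y^\circ$ be a compact set mapping onto the compact subsurface, and let $g$ be as in the statement. No loop representing $g$ lies in one of the annuli. So the segment $[y,gy]$ meets $F_0A$ for every $y\in Y^\circ$, and by continuity for every $y\in Y$.

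If $d(y,gy)\le\rho$, we can thus find $h\in F_0$ with $d(h^{-1}y,A)\le\rho$. Then $h^{-1}gh$ moves a point of a fixed compact set by at most $\rho$, which leaves finitely many possibilities for it. Since $\langle g\rangle$ has finite index in the centralizer of $g$, the element $h$ lies in finitely many cosets $\langle g\rangle h_i$. Hence the sublevel sets of the displacement of $g$ are compact modulo $\langle g\rangle$, and $g$ is hyperbolic.

The union of the lines parallel to an axis is a product $\mathbb R\times I$, with $I$ an interval. The action of $g$ on $I$ has a fixed point, so $g^2$ acts trivially on $I$ and has constant displacement on $\mathbb R\times I$. The above argument applied to $g^2$ shows that $I$ is bounded.
\end{proof}

We shall use two results of Ballmann \cite[Lemmas III.3.1--III.3.3]{Bal95}, valid in any proper CAT(0) space. We write $\overline Y=Y\cup\partial_\infty Y$, and $\beta^+,\beta^-$ for the attracting and repelling endpoints of the axes of $\beta$.
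\begin{itemize}
\item[(B1)] If $\beta$ is hyperbolic of rank one, then $\beta^l\to\beta^+$ as $l\to+\infty$, uniformly on compact subsets of $\overline Y\setminus\{\beta^-\}$. Every point of $\partial_\infty Y\setminus\{\beta^+\}$ is joined to $\beta^+$ by a line of rank one.
\item[(B2)] Let $c$ be a line of rank one, $y\in Y$, and $g_l$ isometries such that $g_l^{\pm1}y\to c(\pm\infty)$. Then for large $l$, $g_l$ is hyperbolic and has an axis $c_l$ such that $c_l(\pm\infty)\to c(\pm\infty)$ and $d(c(0),c_l)$ is bounded.
\end{itemize}

\begin{proposition}\label{twist}
Let $F$ be a finitely generated free group, $N\ge1$, and $F_0\subset F$ a normal subgroup of finite index containing all $N$-th powers. Let $F_0$ act properly by isometries on a convex surface $Y$. Then there is a finite set $\mathcal E$ of conjugacy classes of $F$ with the following property.

Let $b$ generate a maximal cyclic subgroup of $F$, and suppose that its class is not in $\mathcal E$. Let $s\ge1$, $u_1,\dots,u_s\in F\setminus\langle b\rangle$ and $\epsilon_1,\dots,\epsilon_s\in\{\pm1\}$, and put
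$$
w_k=b^{\epsilon_1k}u_1\cdots b^{\epsilon_sk}u_s.
$$
Then, for all large multiples $k$ of $N$, the element $w_k^N$ is hyperbolic on $Y$ and has an axis which is not flat.
\end{proposition}

\begin{proof}
Let $\mathcal E$ consist of the classes of the generators of those maximal cyclic subgroups of $F$ which contain one of the subgroups of Lemma \ref{generic}. Then all the $F$-conjugates of $b^{\pm N}$ are hyperbolic of rank one.

Extend $u_j$ and $\epsilon_j$ periodically to $j\in\mathbb Z$, define $v_j$ by $v_1=1$ and $v_{j+1}=v_ju_j$, and put
$$
\beta_j=v_jb^{\epsilon_jN}v_j^{-1}\in F_0.
$$
Since $u_j\notin\langle b\rangle$, the elements $\beta_j$ and $\beta_{j+1}$ do not commute. Hence their axes have no common endpoint. Otherwise the conjugates $\beta_j^{-i}\beta_{j+1}\beta_j^{i}$, for $i\to+\infty$ or for $i\to-\infty$, would move a given point by a bounded amount. Two of them would coincide by properness, and then $\beta_j$ and $\beta_{j+1}$ would commute, $F$ being free.

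Put $e=sN$ and $v=(u_1\cdots u_s)^N\in F_0$, so that $v_{j+e}=vv_j$. For $k=lN$ we have
$$
g_l:=w_k^N=\beta_1^l\beta_2^l\cdots\beta_e^l\,v,\qquad g_l^{-1}=\beta_0^{-l}\beta_{-1}^{-l}\cdots\beta_{1-e}^{-l}\,v^{-1}.
$$
Fix $y\in Y$. Applying (B1) to the factors one after the other, from right to left, we obtain $g_ly\to\beta_1^+$ and $g_l^{-1}y\to\beta_0^-$. By (B1), these two points are joined by a line of rank one. By (B2), $g_l$ is hyperbolic for large $l$, with axes which meet a fixed ball and whose endpoints tend to $\beta_0^-$ and $\beta_1^+$.

If infinitely many of these axes were flat, a subsequence would converge to a flat line from $\beta_0^-$ to $\beta_1^+$. Since $\beta_0^-\ne\beta_1^-$, this contradicts Lemma \ref{spiral}.
\end{proof}

\section{Actions of surface braid groups on Hadamard manifolds}

We now prove Theorem \ref{main}. Its blocks come from the following classical facts (compare with \cite{PR99}). Configurations are always taken in the interior of a surface, and $P_0$ is the trivial group.

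\begin{lemma}\label{braids}
Let $S$ be a connected surface with infinite fundamental group.
\begin{itemize}
\item[(i)] If $R,R'\subset S$ are compact incompressible subsurfaces with disjoint interiors, neither of them a disk, then $P_i(R)\times P_j(R')\to P_{i+j}(S)$ is injective.
\item[(ii)] If $R$ is a pair of pants, then $\obdim P_i(R)\ge2i$.
\item[(iii)] If $U$ is an annulus, then $\obdim P_2(U)\ge3$, and the braid obtained by turning $U$ through a full rotation is central in $P_2(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Fadell--Neuwirth fibrations \cite{FN62} give exact sequences
$$
1\to\pi_1\bigl(R\setminus\{i-1\text{ points}\}\bigr)\to P_i(R)\to P_{i-1}(R)\to1,
$$
and likewise for $S$. The subsurface $R$ remains incompressible after the points are removed from $R$ and from $S$. So $P_i(R)\to P_i(S)$ is injective by induction, and (i) follows by composing with the map $P_{i+j}(S)\to P_i(S)\times P_j(S)$. If $R$ has boundary, the sequence splits and its kernel is a finitely generated free group. Thus (O3) and (O4) give the inequalities in (ii) and (iii). The last assertion holds because an orbit of a circle action is central in the fundamental group.
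\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{braids}(i) we may suppose that $S$ is $\Sigma_{1,2}$ or $\Sigma_{0,6}$. We may also suppose that $\Gamma$ is normal in $P=P_n(S)$, say of index $N$. Assume that $G=\Gamma\times\Lambda$ acts properly by isometries on a Hadamard manifold of dimension $m=2n+\obdim\Lambda$.

\subsubsection*{Admissible curves}

We decompose $S$ into a subsurface $C$ and pairs of pants $D_1,D_2$, and single out some simple closed curves in the interior of $C$. Put $F=\pi_1(C)$.

If $S=\Sigma_{1,2}$, let $C$ be a one-holed torus and $D_1=D_2$ the complementary pair of pants. A curve is \emph{admissible} if it does not separate. Let $a,b$ be a basis of $F$ given by simple curves which cross once. Applying powers of the Dehn twist about $b$ to $a$, we see that the elements
\begin{equation}\label{wordtorus}
w_k=b^ka
\end{equation}
are represented by admissible curves.

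If $S=\Sigma_{0,6}$, let $C$ be a four-holed sphere, with the standard presentation $F=\langle x_1,\dots,x_4\mid x_1x_2x_3x_4\rangle$, and let $D_1$ and $D_2$ be glued to it along $x_1$ and $x_3$ respectively. A curve is \emph{admissible} if it separates the boundary circles $x_1,x_4$ of $C$ from $x_2,x_3$. Put $b=x_1x_2$. Applying powers of the Dehn twist about $b$ to $x_2x_3$, we see that the elements
\begin{equation}\label{wordsphere}
w_k=b^kx_2b^{-k}x_3
\end{equation}
are represented by admissible curves.

In both cases $b$ is part of a basis of $F$, and $w_k$ has the form considered in Proposition \ref{twist}. By changing the generators with a homeomorphism of $C$ which fixes the boundary, we can choose $b$ in infinitely many conjugacy classes.

To an oriented admissible curve $c$ we attach two conjugacy classes of $P$. In $\alpha_1(c)$, the first point runs along $c$ while the others rest in $D_2$. In $\alpha_2(c)$, the second point runs along $c$, the first rests in $D_1$, and the remaining ones rest in $D_2$.

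\begin{claim}\label{claim}
There is an admissible curve $c$ such that $\alpha^N$ is curved for every $\alpha\in\alpha_1(c)\cup\alpha_2(c)$.
\end{claim}

For $i=1,2$, let the $i$-th point move in $C$ and the other points in the pairs of pants just assigned to them. By Lemma \ref{braids}, this gives a subgroup
$$
\iota_i(F)\times Q_i\subset P,\qquad\obdim Q_i\ge2n-2,
$$
with $\iota_i$ injective. Explicitly, $Q_i\simeq P_{n-1}(D_2)$, except that $Q_2\simeq\pi_1(D_1)\times P_{n-2}(D_2)$ when $S=\Sigma_{0,6}$. The normal subgroup $F_0=\iota_1^{-1}(\Gamma)\cap\iota_2^{-1}(\Gamma)$ of $F$ has finite index and contains all $N$-th powers.

Let $h$ run over representatives of the cosets of $\Gamma$ in $P$. By (O2) and (O3), each
$$
h\,\iota_i(F_0)\,h^{-1}\times\bigl(h(Q_i\cap\Gamma)h^{-1}\times\Lambda\bigr)\subset G
$$
is a block. Proposition \ref{block} thus provides finitely many proper actions of $F_0$ on convex surfaces. Choose $b$ outside the sets $\mathcal E$ of all these actions, and define $w_k$ by (\ref{wordtorus}) or (\ref{wordsphere}). If $k$ is a large multiple of $N$, then all the elements $h\,\iota_i(w_k)^Nh^{-1}$ are curved, by Proposition \ref{twist} and Lemma \ref{nonflat}. So are their conjugates under $\Gamma$. An admissible curve representing $w_k$ therefore proves the claim.

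\subsubsection*{Two points on parallel curves}

Let $c$ be as in Claim \ref{claim}. There are incompressible pairs of pants $R_1,R_2\subset S$ with disjoint interiors, which have $c$ as a boundary circle and lie on its two sides. If $S=\Sigma_{0,6}$, these are the two halves of $C$, numbered so that $R_i$ is adjacent to $D_i$. If $S=\Sigma_{1,2}$, cutting along $c$ gives a four-holed sphere, which we divide into two pairs of pants by a curve separating the two copies of $c$.

Let $U=S^1\times[-1,1]$ be a thin annulus around $c=S^1\times\{0\}$, with
$$
c_1=S^1\times\{-\tfrac12\}\subset R_1,\qquad c_2=S^1\times\{\tfrac12\}\subset R_2.
$$
As base configuration, put the first point on $c_1$, the second on $c_2$, and the others in $R_2\setminus U$. For $i=1,2$, let $\alpha_i\in P$ be the braid in which the $i$-th point runs once along $c_i$, in the direction of $c$. The resting points can be moved to their assigned pairs of pants without crossing $c_i$, so $\alpha_i\in\alpha_i(c)$. Hence $g=\alpha_1^N$ and $g'=\alpha_2^N$ are curved. By Lemma \ref{braids},
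$$
\bigl(\pi_1(R_1)\cap\Gamma\bigr)\times\bigl((P_{n-1}(R_2)\cap\Gamma)\times\Lambda\bigr)
$$
is a block, with $g$ in the first factor and $g'$ in the second. So Theorem \ref{criterion} applies to $gg'=(\alpha_1\alpha_2)^N$.

On the other hand, $\alpha_1\alpha_2$ is the full rotation of $U$. By Lemma \ref{braids}, $gg'$ is centralized by
$$
\Bigl(\bigl(P_2(U)\times P_{n-2}(\overline{R_2\setminus U})\bigr)\cap\Gamma\Bigr)\times\Lambda,
$$
whose obstructor dimension is at least
$$
3+2(n-2)+\obdim\Lambda=m-1.
$$
This contradicts Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{conf} and \ref{arrangement}]
The fundamental group of a complete nonpositively curved manifold acts properly on the universal cover, which is a Hadamard manifold of the same dimension. A subgroup of finite index of $P_n(\Sigma)\times\pi_1(M')$ contains a product $\Gamma\times\Lambda$ of subgroups of finite index, and $\obdim\Lambda=\dim M'$ by (O4). Since $\Sigma$ contains an incompressible $\Sigma_{1,2}$, Corollary \ref{conf} follows from Theorem \ref{main}. The manifold of Corollary \ref{arrangement} is the configuration space of the sphere with six punctures, to which Theorem \ref{main} applies as well.
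\end{proof}

\section{Final remarks on codimension two complements}

For two points on a closed orientable surface, the picture is now complete: $\Conf_2(S)$ has a complete metric of nonpositive curvature if and only if $S$ is the torus. Indeed, $\Conf_2(S^2)$ is not aspherical, while
$$
\Conf_2(T^2)\simeq T^2\times\bigl(T^2\setminus\{0\}\bigr)
$$
carries the product of a flat metric and of a hyperbolic metric of finite area.

The smoothness of the metric is used most seriously in (\ref{quadratic}), which requires two derivatives of the curvature. We make no claim for metrics which are only $C^2$.

Finally, Question \ref{question} also makes sense for an embedded Shimura curve in an irreducible compact quotient of the bidisk. Such a pair is locally isometric to $(\Sigma\times\Sigma,\Delta)$. But it has no product subdomains from which to build blocks, and our method does not decide that case.

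\end{document}
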